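# Vector Diffusion Maps with Outliers: Sharp Thresholds and the Connection Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector diffusion maps (VDM) estimate the connection Laplacian of a manifold from orthogonal transformations between nearby sample points. We determine how many of these transformations may be wrong. Take $n$ points on a closed $d$-dimensional manifold, with bandwidth $\epsilon$ and effective degree $k$, and let each transformation be correct with probability $q$ and Haar random otherwise. We prove that recovery of the individual eigen-vector-fields has the threshold
$$q_c=\max\{k^{-1/2},\ (nk)^{-1/2}\epsilon^{-1}\}.$$
The first term is sharp, including its constant. The second is sharp up to powers of $\log n$, matters only for $d\le3$, and marks a localization of the eigenvectors. Above the threshold we identify the limiting operator and the exact correlation of the eigenvectors with the truth. The results hold down to polylogarithmic degree, where the noise exceeds the spectral gaps by a power of $n$.

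## 1. Introduction

Singer and Wu [18] introduced VDM for data in which each edge of a weighted graph carries an orthogonal transformation. For points sampled from a manifold they showed that the resulting block matrix approximates the connection Laplacian, and they later proved spectral convergence [19]. Their motivating application is cryo-electron microscopy, where many of the estimated transformations are wrong and VDM nevertheless works. The last section of [18] asks for a random matrix analysis of the eigenvectors and eigenvalues when some transformations are Haar distributed outliers. This paper answers that question.

For synchronization on complete and Erdős–Rényi graphs the answer is known [17, 15]. The signal has finite rank, and there is a transition of Baik–Ben Arous–Péché (BBP) type [3] when $\theta=q\sqrt k$ equals $1$. A neighborhood graph on a manifold is different. Its leading eigenvalues are only of order $\epsilon$ apart, while the noise, on the same scale, has norm of order $1/\theta$. Comparing the noise with the gap, as is done for a related model in [20, 10], therefore requires $\theta\gg1/\epsilon$. At the bandwidth $\epsilon=n^{-2/(d+4)}$ of [18], this does not cover any fixed fraction of outliers.

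Other results do not remove this obstacle. El Karoui and Wu [9] treat additive noise in the data by operator norm bounds. General BBP theorems for inhomogeneous matrices appear in [4, 12]. The eigenvector theorem of [4] allows a signal of growing rank, but its errors are negative powers of the degree and must be smaller than the gap. Synchronization on grids is possible without a gap [1], by algorithms other than VDM.

We show that the gap condition is unnecessary and find what replaces it. VDM resolves the individual eigen-vector-fields when $\theta>1$ and $\theta^2n\epsilon^2$ exceeds a power of $\log n$, and both conditions are needed. At the bandwidth of [18], a fraction of order $n^{-2/(d+4)}$ of correct transformations suffices. Near the threshold the limit is not quite the connection Laplacian, because the noise creates a curvature potential. A diagonal correction removes it.

The difficulty is that the noise displaces the top of the spectrum by far more than the gaps. One expects corrections of orders $1/k,1/k^2,\dots$, all of which may exceed $\epsilon$. We do not compute the displacement. We eliminate one length scale at a time, and compare with flat space to show that the displacement is the same at all points, up to the curvature term.

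Elimination of scales with a tuned counterterm is a standard renormalization idea; see Kupiainen [13]. The critical role of dimension four is familiar from the Anderson model, studied recently on the four-dimensional torus in [11, 8]. We also borrow the Bethe Hessian [16], the use of Markov's polynomial inequality in random matrix theory [7], and Chatterjee's change of measure for lower bounds on fluctuations [6].

Section 2 describes the model, Section 3 states the theorems, and Section 4 discusses their limits. Appendix A collects the geometry that we need, and Appendix B contains the proofs.

## 2. Data sampled from a Riemannian manifold, with noisy transformations

**Sampling.** Let $\mathcal M$ be a smooth closed connected Riemannian manifold of dimension $d$ and volume $1$. Let $\mathcal E\to\mathcal M$ be a real vector bundle of rank $r$ with a metric and a compatible connection; the main example is $T\mathcal M$. Write $\nabla^2\le0$ for the connection Laplacian, and $P_{x,x'}$ for parallel transport from $x'$ to a nearby point $x$. The points $x_1,\dots,x_n$ are independent and uniform. For a section $X$ put $\bar X=n^{-1/2}(X(x_i))_i$.

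**Weights.** Let $\rho$ be a symmetric function with $\rho\ge c\operatorname{dist}$, whose square is smooth near the diagonal and satisfies
$$\rho(x,\exp_xv)^2=|v|^2+Q_x(v)+O(|v|^5)$$
for a quartic form $Q_x$. The geodesic distance qualifies, and so does the Euclidean distance of an isometric embedding. Define
$$\omega(x)=-\tfrac13\operatorname{scal}(x)-\mathbb E\,Q_x(\mathsf g),$$
where $\mathsf g$ is a standard Gaussian vector in $T_x\mathcal M$.

Put $\Lambda=\log n$. We use the Gaussian kernel with a negligible tail removed, $K(u)=e^{-u/4}\chi(u/\Lambda^2)$. Here $\chi$ is a smooth $[0,1]$-valued function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $w(x,x')=K(\rho(x,x')^2/\epsilon)$. Set $w_{ij}=w(x_i,x_j)$ for $i\ne j$, $w_{ii}=0$, and $\deg(i)=\sum_jw_{ij}$. The effective degree is
$$k=n(8\pi\epsilon)^{d/2},$$
which is asymptotic to $(\sum_jw_{ij})^2/\sum_jw_{ij}^2$.

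**Noise.** On each edge $i<j$ we observe $O_{ij}=P_{x_i,x_j}Z_{ij}$, and we put $O_{ji}=O_{ij}^T$. The $Z_{ij}$ are independent of each other and of the points. Their common law $\nu$ on $O(r)$ is invariant under conjugation and has mean $qI$, with $0<q\le1$. Since $Z^T$ is conjugate to $Z$, the model does not depend on the choice of frames or on the ordering of the points. The *outlier model* is $\nu=q\delta_I+(1-q)\,\mathrm{Haar}$.

**The matrix.** As in [18], $S$ has blocks $w_{ij}O_{ij}$, the diagonal matrix $D$ has blocks $\deg(i)I$, and $\tilde S=D^{-1/2}SD^{-1/2}$. Write $q^{-1}\tilde S=A+R$, where
$$A_{ij}=\frac{w_{ij}P_{x_i,x_j}}{\sqrt{\deg(i)\deg(j)}}$$
is the noiseless matrix. Given the points, $R$ is centered, and $\Sigma=\mathbb E(R^2\mid\text{points})$ is diagonal with entries
$$\Sigma_i=\frac{1-q^2}{q^2}\sum_j\frac{w_{ij}^2}{\deg(i)\deg(j)}.$$
For $\tau\in\{0,1\}$ put $M_\tau=q^{-1}\tilde S-\tau\Sigma$. Thus $M_0$ is the VDM matrix up to a scalar factor, and $M_1$ is a corrected version that uses the value of $q$.

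The parameters $\epsilon$ and $\nu$ may depend on $n$. Throughout, $\theta=q\sqrt k$, $C_0$ is a large constant depending only on $d$, and
$$\epsilon\le\Lambda^{-C_0},\qquad k\ge\Lambda^{C_0}.\tag{2.1}$$

## 3. Convergence to the connection Laplacian, and its failure

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $M_\tau$, with orthonormal eigenvectors $v_l$. All limits in this section are in probability as $n\to\infty$.

**Theorem 3.1 (recovery).** *Suppose that $\theta^{-2}\to s\in[0,1)$ and $\theta^2n\epsilon^2\ge\Lambda^{C_0}$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of*
$$\mathcal L=-(1-s)\nabla^2+\tfrac32(1-\tau)\,s\,\omega .$$
*There are deterministic numbers $\lambda^\circ\to1+(1-\tau)s$ such that, for each fixed $l$,*
$$\frac{\lambda^\circ-\lambda_l}{\epsilon}\to\mu_l .$$
*Moreover, there are random unit sections $X_l$ in the $\mu_l$-eigenspace of $\mathcal L$ such that*
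$$\langle v_l,\bar Y\rangle-\sqrt{1-s}\,\langle X_l,Y\rangle_{L^2}\to0\quad\text{for every smooth section }Y.$$
*If $s=0$, then $\|v_l-\bar X_l\|\to0$.*

So $M_1$ recovers the eigenspaces of the connection Laplacian, their multiplicities, and the eigenvalue differences multiplied by $1-s$. Plain VDM does the same if $s=0$ or if $\omega$ is constant, as it is on round spheres with either standard distance.

The next two theorems concern plain VDM, $\tau=0$.

**Theorem 3.2 (the BBP threshold).** *If $\theta\to\theta_\infty\in[0,1]$, then $\max_l|\langle v_l,\bar X\rangle|\to0$ for every smooth section $X$.*

**Theorem 3.3 (the localization threshold).** *Consider the outlier model with $r\ge2$ and $q$ bounded away from $1$. Suppose that $\theta^{-2}\to s\in[0,1)$ and $\theta^2n\epsilon^2\le\Lambda^{-C_0}$. For each fixed $l$ there are random index sets $I_n$ with*
$$|I_n|/n\to0,\qquad \sum_{i\in I_n}|v_l(i)|^2\to1 .$$
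*In particular $\langle v_l,\bar X\rangle\to0$ for every smooth section $X$.*

Together these theorems give the threshold $q_c$ of the abstract. For $d\ge4$ we have $n\epsilon^2\ge ck$, so only the condition $\theta>1$ matters, and polylogarithmic degree suffices.

For $d\le3$ the second threshold is a real restriction. With any fixed fraction of outliers strictly between $0$ and $1$, VDM on the tangent bundle of a surface needs $k\approx n^{1/3}$ neighbors. On a three-manifold it needs $k\approx n^{1/7}$. Up to logarithms, these numbers are both necessary and sufficient.

In the outlier model, changing the correct transformations by $o(\epsilon)$ changes $M_\tau$ by $o(\epsilon)$ in norm, by Schur's test. Theorem 3.1 therefore also covers transformations estimated by local PCA whenever their error is uniformly $o(\epsilon)$.

## 4. Summary and Discussion

The noise sensitivity of VDM is governed by two numbers. The first, $q^2k$, decides whether the signal is visible locally. The second, $q^2kn\epsilon^2$, decides whether the leading eigenvectors extend over the manifold. Several questions are not settled here.

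- *The critical window.* When $d\le3$ and $\theta^2n\epsilon^2$ is of order one, we expect a limit with a matrix-valued white noise potential. Our theorems leave a logarithmic window around this regime.
- *Wrong neighbors.* Our noise affects the transformations but not the graph. The rewiring model of [20] adds long edges, which break the locality used in the proof.
- *Other kernels and densities.* The proof uses the semigroup property of the Gaussian kernel. A known smooth positive density $p$ is covered if $\rho$ is multiplied by $(p(x)p(x'))^{1/(2d)}$, which makes the sample uniform for a conformal metric. Non-uniform sampling with a fixed bandwidth is not covered.
- *Other estimators.* Theorems 3.2 and 3.3 concern the eigenvectors of VDM. They are not lower bounds for all algorithms.

## Appendix A. Geometric Background

**Lemma A.1.** *There is $\eta_0>0$ with the following property. Around every $o\in\mathcal M$ there are volume-preserving coordinates on $B(o,\eta_0)$, and an orthonormal frame of $\mathcal E$, such that for $x,x'\in B(o,\eta)$ and $\eta\le\eta_0$,*
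$$\operatorname{dist}(x,x')^2,\ \rho(x,x')^2=|x-x'|^2(1+O(\eta^2)),\qquad P_{x,x'}=I+O(\eta^2).$$
*Also $\exp_{x'}^{-1}x=x-x'+O(\eta^2|x-x'|)$ in a suitable orthonormal basis of $T_{x'}\mathcal M$. The bounds are uniform in $o$.*

*Proof.* Let $j$ be the volume density in normal coordinates. Replace the normal coordinate $v$ by $v\,\big(d\int_0^1j(tv)t^{d-1}dt\big)^{1/d}$. The new coordinates preserve volume, and in them the metric is $I+O(|v|^2)$ with derivatives $O(|v|)$. In the frame given by radial parallel transport, the connection form is $O(|v|)$. ∎

Let $h_t$ be the probability density on $\mathbb R^d$ proportional to $K(|v|^2/t)$. We regard radial functions also as functions of the radius. Define integral operators by the kernels
$$H_t(x,x')=h_t(\operatorname{dist}(x,x'))P_{x,x'},\qquad H=H_{\epsilon/2},\qquad T(x,x')=\frac{n\,w(x,x')P_{x,x'}}{\sqrt{\bar D(x)\bar D(x')}},$$
where $\bar D(x)=n\int w(x,z)\,dz$.

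**Lemma A.2.** *For $\epsilon/2\le t\le\Lambda^{-10}$ we have $\|H_t-e^{t\nabla^2}\|\le Ct$, and $H_t$ has absolute row integrals at most $1+Ct$. The kernel $(H^2-T)/\epsilon$ is $O(\epsilon^{-d/2})$ and has bounded absolute row integrals. For smooth $Y$, uniformly on $\mathcal M$,*
$$H^2Y=Y+\epsilon(\nabla^2-\tfrac13\operatorname{scal})Y+o(\epsilon),\qquad TY=Y+\epsilon\nabla^2Y+o(\epsilon).$$
*Finally, with $\sigma^2=(1-q^2)/\theta^2$,*
$$\bar\Sigma(x):=\frac{1-q^2}{q^2}\int\frac{n\,w(x,z)^2}{\bar D(x)\bar D(z)}\,dz=\sigma^2\big(1-\tfrac32\epsilon\,\omega(x)+o(\epsilon)\big).\tag{A.1}$$

*Proof.* By [5, Chapter 2], for every $N$ the heat kernel equals
$$(4\pi t)^{-d/2}e^{-\operatorname{dist}^2/4t}\big(P+O(t+\operatorname{dist}^2)\big)+O(t^N).$$
Schur's test gives the norm bound. It also follows that $H^2$ and $T$ both differ from the kernel of $e^{\epsilon\nabla^2}$ by at most $C\epsilon(1+\epsilon^{-d/2}e^{-\operatorname{dist}^2/C\epsilon})$.

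The remaining claims are Taylor expansions in normal coordinates, where the volume density is $1-\operatorname{Ric}(v,v)/6+O(|v|^3)$. In particular,
$$\int(4\pi t)^{-d/2}e^{-\rho(x,z)^2/4t}dz=1+t\,\omega(x)+o(t).$$
Taking $t=\epsilon$ and $t=\epsilon/2$ gives (A.1). ∎

## Appendix B. Proofs of Theorems 3.1, 3.2 and 3.3

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-N})$ for every $N$. A quantity is *negligible* if it is $O(n^{-N})$ for every $N$. We write $U\prec a$ if $|U|\le\Lambda^Ca$ w.o.p. Exponents $C$ of $\Lambda$ depend only on $d$, and never on $C_0$. For random quantities, $o(1)$ means smaller than any fixed constant w.o.p. The inverse of a vanishing degree is taken to be $0$.

We replace the sample by a Poisson process of intensity $n$. Conditioning on exactly $n$ points costs a factor $O(\sqrt n)$ in probability, so statements that hold w.o.p. transfer back. Put
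$$\mu=\frac1n\sum_i\delta_{x_i},\qquad\xi=\mu-\operatorname{vol},\qquad\delta=k^{-1/2},\qquad\beta=\frac1{qk}=\frac\delta\theta .$$
When $\theta\ge1$ we have $\delta^2\le\beta\le\delta$ and $\sigma^2\delta\le\beta$.

**The flat model.** This is the same construction on $\mathbb R^d$, with the trivial bundle, the Euclidean distance and intensity $n$. A superscript $\flat$ marks the flat version of an object. All our flat constructions commute with Euclidean motions and constant changes of frame, and these preserve the law of the flat data. Given $o\in\mathcal M$, we couple the two models by using the same points and the same $Z_{ij}$ in the chart of Lemma A.1.

**Local kernels.** A *kernel at scale $\ell$* is a random kernel $X(x,x')$ together with a flat version $X^\flat$. Both must vanish when the distance from $x$ to $x'$ exceeds $\Lambda^4\ell$, and depend only on the data within distance $\Lambda^4\ell$ of $x$. Using the Hilbert–Schmidt norm on fibers, we say that $X$ has *size $a$* if:

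1. $\sup|X|\le a\ell^{-d}$ w.o.p.;
2. $\big(\mathbb E|X(x,x')-X^\flat(x,x')|^2\big)^{1/2}\le a\ell^{-d}\eta^2$ for all $o,x,x'$ with $\eta:=\ell+\operatorname{dist}(o,x)\le\eta_0/2$.

It is *bounded* if moreover $|X|,|X^\flat|\le a\ell^{-d}$ surely. To *clip* a kernel at size $a$ is to project its values onto the ball of radius $a\ell^{-d}$. Clipping is $1$-Lipschitz and preserves locality and self-adjointness. It turns a kernel of size $a$ into a bounded one, and w.o.p. does not change it on $\mathcal M$.

**The reduced operator.** Write $\deg(i)=\bar D(x_i)(1+u_i)$, and define a map $J$ from $L^2(\mathcal E)$ to sampled vectors by
$$(Jf)(i)=(n(1+u_i))^{-1/2}(Hf)(x_i).$$
For $|\zeta|\le1/\Lambda$ and $y=1-\zeta$, put
$$\mathcal B_y=1+y^2\Sigma-yR,\qquad V_y=(y^2-\tau y)(\Sigma-\bar\Sigma)-y\operatorname{diag}(JJ^*),$$
where $\operatorname{diag}$ is the block diagonal part. Let
$$p(t)=\tfrac13\sum_{0\le m\le\Lambda^2}(1-t/3)^m .$$
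On any fixed interval $[c,5]$ with $c>0$, this polynomial differs negligibly from $1/t$. Finally, put $\kappa(x,z)=n\,w(x,z)/\bar D(x)$ and $\varphi(z)=H(x,z)H(z,x')$, and define
$$\Phi_0(x,x',z)=-\frac y\epsilon\Big(\varphi(z)-\int\varphi(z')\kappa(z',z)\,dz'\Big),\qquad Y_0=\int\Phi_0\,d\xi(z).$$

Theorem 3.1 rests on three theorems, each of which assumes $\theta^{-2}\to s<1$. The first describes the noise.

**Theorem B.1.** *We have $\|R\|\le2\sqrt s+o(1)$ and $\Sigma=s+o(1)$. Hence $G_0=\mathcal B_1^{-1}$ is positive and bounded w.o.p. It has the following properties.*

*(a) Let a matrix $B$ and a vector $f$ depend only on the points. Suppose that $B$ has range $C\Lambda\sqrt\epsilon$ and blocks $\prec1/k$, and that $|f(i)|\prec n^{-1/2}$. Then $\|B(G_0-1)f\|\prec\beta$.*

*(b) For smooth sections $X,Y$ and a smooth function $U$,*
$$\langle G_0\bar X,\bar Y\rangle=\langle X,Y\rangle+o(1),\qquad\langle G_0\bar X,UG_0\bar Y\rangle=\frac{\langle X,UY\rangle}{1-s}+o(1).$$

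The second theorem treats the smallest scale.

**Theorem B.2.** *There is a bounded self-adjoint kernel $X_\bullet$ of size $\Lambda^C\beta$ at scale $\sqrt\epsilon$, continuous in $\zeta$, such that*
$$W_0:=\epsilon^{-1}(\zeta H^2+X_\bullet)+Y_0$$
*satisfies $\epsilon W_0=H^2-yJ^*p(\mathcal B_y-V_y)J$ w.o.p., for each $\zeta$.*

The operator $W_0$ may be polynomially large. The third theorem says that, for the right $\zeta$, it has no effect on the resolvent. Put $\Delta_0=1-\nabla^2$ and $\Delta_\epsilon=(1-e^{-\epsilon\Delta_0})/\epsilon$.

**Theorem B.3.** *If $\theta^2n\epsilon^2\ge\Lambda^{C_0}$, there is a deterministic $\zeta$ with $|\zeta|\le1/\Lambda$ such that $\Delta_\epsilon+W_0$ is positive w.o.p. and*
$$\|(\Delta_\epsilon+W_0)^{-1}-\Delta_0^{-1}\|=o(1).$$

**Proof of Theorem 3.1.** Take $\zeta$ from Theorem B.3, and a constant $c_0$ with $\mathcal L+c_0\ge1$. Put $\lambda^\circ=1/y+(y-\tau)\sigma^2$ and $\lambda^*=\lambda^\circ+\epsilon c_0$. Direct substitution gives
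$$y(\lambda^*-M_\tau)=G^{-1}-yJJ^*,\qquad G^{-1}:=\mathcal B_y-V_y+\epsilon B_1,$$
where
$$B_1=(y^2-\tau y)\frac{\sigma^2-\bar\Sigma}\epsilon+yc_0+yB,\qquad B=\frac{JJ^*-\operatorname{diag}(JJ^*)-A}{\epsilon}.$$
For $i\ne j$, the block $B_{ij}$ is $n^{-1}((1+u_i)(1+u_j))^{-1/2}$ times the kernel $(H^2-T)/\epsilon$ at $(x_i,x_j)$. Lemma A.2 and Lemma B.4 below show that $B$ and $J$ are bounded w.o.p., that $V_y=o(1)$, and that for smooth $Y$,
$$JY=\bar Y+o(1),\qquad B\bar Y=-\tfrac13\operatorname{scal}\cdot\bar Y+o(1).$$
By (A.1), $B_1=U+B+o(1)$ with $U=c_0+\frac32(1-\tau)s\omega$. Hence $G$ is positive and
$$G=p(\mathcal B_y-V_y)-\epsilon G_0(U+B)G_0+o(\epsilon).$$
With $\Psi=G_0J$, Theorem B.2 now gives
$$\frac{1-yJ^*GJ}{\epsilon}=\Delta_\epsilon+W_0+B_2+o(1),\qquad B_2=\frac{e^{-\epsilon\Delta_0}-H^2}\epsilon+\Psi^*(U+B)\Psi .$$

The operator $B_2$ is bounded. We find its weak limit by testing on smooth sections. The first term tends to $\frac13\operatorname{scal}-1$ by Lemma A.2. By Theorem B.1, $\Psi^*U\Psi$ tends to $U/(1-s)$ and $\Psi^*B\Psi$ tends to $-\frac13\operatorname{scal}$. So the weak limit $B_\infty$ satisfies
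$$\Delta_0+B_\infty=(\mathcal L+c_0)/(1-s).$$

Let $\mathcal G=(\Delta_\epsilon+W_0)^{-1}$. By Theorem B.3, $\mathcal G^{1/2}$ converges in norm to the compact operator $\Delta_0^{-1/2}$. Therefore $\mathcal G^{1/2}B_2\mathcal G^{1/2}$ converges in norm to $\Delta_0^{-1/2}B_\infty\Delta_0^{-1/2}$. It follows that $1-yJ^*GJ$ is positive and
$$\epsilon(1-yJ^*GJ)^{-1}=(1-s)(\mathcal L+c_0)^{-1}+o(1).$$
The identity $(G^{-1}-yJJ^*)^{-1}=G+yGJ(1-yJ^*GJ)^{-1}J^*G$ then shows that $\lambda^*-M_\tau$ is positive, and that in operator norm
$$\epsilon(\lambda^*-M_\tau)^{-1}=\mathcal U(\mathcal L+c_0)^{-1}\mathcal U^*+o(1),\qquad\mathcal U=\sqrt{1-s}\,\Psi.\tag{B.1}$$

By Theorem B.1(b), $\mathcal U^*\mathcal U\to1$ weakly. The nonzero eigenvalues of the main term in (B.1) are those of $(\mathcal L+c_0)^{-1/2}\mathcal U^*\mathcal U(\mathcal L+c_0)^{-1/2}$, which converges in norm to $(\mathcal L+c_0)^{-1}$ by compactness. This proves the eigenvalue statement.

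For the same reason, $\mathcal U$ maps an orthonormal basis of each eigenspace of $\mathcal L$ to asymptotically orthonormal approximate eigenvectors of (B.1). The multiplicities agree, so $v_l=\mathcal UX_l+o(1)$ for a unit section $X_l$ in the $\mu_l$-eigenspace. Theorem B.1(b) gives the correlations. If $s=0$, then $G_0=1+o(1)$, which gives the last claim. ∎

### B.1. Preliminary lemmas

**Lemma B.4.** *Let $m\in\{1,2\}$, and let $\psi$ be a deterministic function supported in $\Omega^m$, where $\operatorname{vol}\Omega\ge1/n$. Then*
$$\int\psi\,d\xi^{\otimes m}\prec\sup|\psi|\,(\operatorname{vol}\Omega/n)^{m/2},$$
*and the same bound holds for the root mean square.*

*Proof.* The $N$-th moment measure of $\xi$ is a sum over the partitions of $N$ indices that have no singleton. A partition with $b\le N/2$ blocks has mass $n^{b-N}(\operatorname{vol}\Omega)^b\le(\operatorname{vol}\Omega/n)^{N/2}$ on $\Omega^N$. There are at most $N^N$ partitions. Take $N$ of order $\Lambda^2$ and use Markov's inequality. ∎

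Such bounds hold simultaneously at all sample points, by Mecke's formula. They hold uniformly in parameters on which $\psi$ depends with Lipschitz constant $n^C$, by a net argument.

**Lemma B.5.** *Let $R$ be any symmetric random matrix with at most $2n$ block rows, zero diagonal blocks, and independent centered blocks above the diagonal. Suppose that $\|R_{ij}\|\le b_{ij}=b_{ji}\le b$, and put $v^2=\max_i\sum_jb_{ij}^2$.*

*(a) W.o.p., $\|R\|\le(2+o(1))v+\Lambda^{10}b$.*

*(b) Suppose that $n^{-2}\le b\le\Lambda^{-20}$, that $v^2\le s+o(1)$, and that $\Sigma=\mathbb ER^2=s+o(1)$ in norm, where $s<1$. Then, for deterministic unit vectors $f,g$,*
$$\langle f,((1+\Sigma-R)^{-1}-1)g\rangle\prec b .$$

*Proof.* (a) Only closed walks that use each of their edges at least twice contribute to $\mathbb E\operatorname{tr}R^{2m}$. Up to relabeling, there are at most $4^m(2m)^{6(m-t)}$ such walks with $t+1$ vertices. This is the Füredi–Komlós bound [2, Lemma 2.1.23]. Summing the labels along a spanning tree bounds the contribution of each by $2nr\,v^{2t}b^{2m-2t}$. Take $m=\lceil\Lambda^3\rceil$.

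(b) Fix $c_*\in(2\sqrt s,1+s)$. For $y\in[0,1]$ let $G=(1+y^2\Sigma-yR)^{-1}$ when $\|R\|\le c_*$, and $G=0$ otherwise. Then $\|G\|\le C$. W.o.p.,
$$\langle f,Gf\rangle=\sup_{\|h\|\le C}\big(2\langle f,h\rangle-\langle h,(1+y^2\Sigma-yR)h\rangle\big).$$
The right side is a convex function of $R$ with bounded Lipschitz constant for the Hilbert–Schmidt norm. Talagrand's inequality for independent vectors of norm $O(b)$ [14] bounds the probability of a deviation $t$ from its median by $4e^{-ct^2/b^2}$. By polarization, $\langle f,Gg\rangle$ is within $C\Lambda b$ of its mean w.o.p.

It remains to bound $\Theta=\|\mathbb EG-1\|$. W.o.p., $G-1=(yR-y^2\Sigma)G$. For an edge $e=\{i,j\}$, let $R_e$ consist of the two blocks of $R$ at $e$, let $R'_e$ be an independent copy, and put $|f|_e=|f(i)|+|f(j)|$.

Let $G^e$ be defined like $G$, with $R-R_e$ in place of $R$ and the same $\Sigma$. It is independent of $R_e$, and $G=G^e+yG^eR_eG$ w.o.p. Expand twice, use $\mathbb ER_e=0$, and replace $G^e$ by $G$ again. Up to a negligible error this gives
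$$\mathbb E\langle f,R_eGg\rangle=y\,\mathbb E\langle f,R'_eGR'_eGg\rangle+O\big(b_{ij}^3|f|_e\,\mathbb E|Gg|_e\big).$$
The error terms sum to $O(b)$.

Now average $\sum_eR'_eGR'_e$ over the copies. The off-diagonal blocks have norm at most $b_{ij}^2\|G_{ji}\|$, so their row sums are $O(b)$ by Cauchy–Schwarz. The $i$-th diagonal block is the average of $\sum_jR'_{ij}G_{jj}R'_{ji}$. By concentration, it differs from $\Sigma_i$ by a deterministic matrix of norm at most $v^2\Theta$, plus $O(\Lambda b)$. Therefore
$$\Theta\le v^2\Theta(1+\Theta)+C\Lambda b .$$
Now $\Theta$ is continuous in $y$ and negligible at $y=0$, and $v^2\le s+o(1)$ with $s<1$. Hence $\Theta\le C\Lambda b$ on $[0,1]$. ∎

**Lemma B.6.** *Consider kernels at scale $\ell\in[\sqrt\epsilon,\Lambda^{-10}]$. Assume that every product below has the range required of a kernel at its scale.*

*(a) A kernel of size $a$ has operator norm $\prec a$. A product of bounded kernels of sizes $a$ and $a'$ is bounded of size $\Lambda^Caa'$.*

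*(b) A deterministic kernel of size $a$ whose flat version vanishes has norm at most $\Lambda^Ca\ell^2$.*

*(c) Let $F$ be a radial function on $\mathbb R^d$, supported in the ball of radius $\frac12\Lambda^4\ell$, with $|F|+\ell|\nabla F|\le a\ell^{-d}$. Then $F^\sharp(x,x')=F(\operatorname{dist}(x,x'))P_{x,x'}$, with flat version $F(x-x')I$, is bounded of size $\Lambda^Ca$.*

*(d) Let $X$ be bounded of size $a$, with $\mathbb EX=0$ and $\mathbb EX^\flat=0$. Let $\Pi$ be a deterministic bounded kernel of size $\Lambda^C$ at a scale $\ell'\in[\ell,\Lambda^{-10}]$, with Lipschitz constant $n^C$ in its first variable. Then $\Pi X\Pi^*$ has size $\Lambda^Ca(\ell/\ell')^{d/2}$ at scale $\ell'$.*

*Proof.* For (a), use Schur's test. For condition 2, write the difference of the two products with one differenced factor at a time. Both products are integrals against the same measure, because the chart preserves volume. At the intermediate point $\eta$ grows by at most a factor $\Lambda^C$, and for $\eta$ of order one condition 2 follows from boundedness. For (b), take $o=x$ in condition 2. Part (c) follows from Lemma A.1.

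For (d), split the first integration variable into cells of diameter about $\ell$. A value of $\Pi X\Pi^*$ is then a sum of at most $\Lambda^C(\ell'/\ell)^d$ centered terms, each bounded by $\Lambda^Ca\,\ell^d\ell'^{-2d}$. The terms fall into $\Lambda^C$ families, each consisting of independent variables. Hoeffding's inequality and a net give condition 1. The differences from the flat terms are also centered and have the same independence. Their root mean squares obey the same bound multiplied by $\Lambda^C\eta^2$. Adding variances gives condition 2. ∎

We also use an elementary bound. If a matrix $B$ has range $\ell$ and $U$ is a Lipschitz function, then
$$\|[U,B]\|\le C\ell\operatorname{Lip}(U)\|B\|.\tag{B.2}$$
Indeed, cut $\mathcal M$ into cells of diameter about $\ell$. Each cell interacts with boundedly many others, and on each interacting pair $U$ is constant up to $C\ell\operatorname{Lip}(U)$.

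### B.2. Proof of Theorem B.1

Condition on the points, and apply Lemma B.5 with
$$b_{ij}=\frac{(1+q)w_{ij}}{q\sqrt{\deg(i)\deg(j)}}.$$
By Lemma B.4 we may take $b=C\beta$. Also $\Sigma=s+o(1)$ and $v^2=(1+q)^2\theta^{-2}(1+o(1))$. The latter tends to $s$, because $q\to0$ whenever $s>0$. This gives the norm bound. Lemma B.5(b) gives the first statement in (b).

For (a), replace $G_0$ by $p(\mathcal B_1)$. The $i$-th entry of $B(p(\mathcal B_1)-1)f$ involves only the restriction of $f$ to a ball of radius $\Lambda^4\sqrt\epsilon$. This restriction has norm $\prec(k/n)^{1/2}$, and the $i$-th row of $B$ has norm $\prec k^{-1/2}$. By Lemma B.5(b), the entry is $\prec\beta n^{-1/2}$.

Next apply Lemma B.5(b) to $yR$, for fixed $y\in(0,1]$. For vectors $f,g$ of bounded norm that depend only on the points,
$$\langle f,(z-R)^{-1}g\rangle=y\langle f,g\rangle+o(1),\qquad z=1/y+sy .$$
The resolvent has bounded derivatives near $z=1+s$, and there $dy/dz=-1/(1-s)$. Taking difference quotients gives $\langle f,G_0^2g\rangle=\langle f,g\rangle/(1-s)+o(1)$. Finally, $[U,G_0]=o(1)$ by (B.2). ∎

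### B.3. Proof of Theorem B.2

Say that a quantity attached to a point $x$ has *order $a$* if it is $\prec a$ and differs from its flat version by $\prec a\eta^2$. Here $\eta=\sqrt\epsilon+\operatorname{dist}(o,x)$. Orders multiply.

By Lemma A.1, the weights have order $1$, and $H$ and $\kappa$ have order $\epsilon^{-d/2}$. Put $\kappa\xi(x)=\int\kappa(x,z)\,d\xi(z)$. Then $u_i=\kappa\xi(x_i)-1/\bar D(x_i)$. Apply Lemma B.4 both to the kernels and to their differences from the flat kernels. It shows that $\kappa\xi$ and $u_i$ have order $\delta$, and that
$$(1+u_i)^{-1}=1-\kappa\xi(x_i)+u_i',\qquad u'_i\text{ of order }\delta^2 .$$
Likewise $\Sigma-\bar\Sigma$ has order $\sigma^2\delta$, and $\operatorname{diag}(JJ^*)$ has order $\delta^2$. So the entries of $V_y$ have order $\beta$.

Before clipping, define $X_\bullet=y\big(H^2-J^*p(\mathcal B_y-V_y)J\big)-\epsilon Y_0$. This is a kernel at scale $\sqrt\epsilon$, since $p$ has degree at most $\Lambda^2$. We write $X_\bullet/y$ as a sum of three terms, and show that each has values of order $\beta\epsilon^{-d/2}$.

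*First term.* We have $J^*J(x,x')=\int\varphi\,(1+u)^{-1}d\mu$. Therefore
$$H^2-J^*J-\frac\epsilon yY_0=\int\varphi\cdot\kappa\xi\,d\xi-\int\varphi\,u'\,d\mu .$$
By Lemma B.4 this has order $\delta^2\epsilon^{-d/2}$.

*Second term.* An entry of $J^*(1-p(\mathcal B_y))J$ has the form $\langle f,(1-p(\mathcal B_y))g\rangle$. The vectors $f,g$ depend only on the points and have norm $\prec\epsilon^{-d/4}$. By Lemma B.5(b), the entry is $\prec\beta\epsilon^{-d/2}$.

To compare it with its flat version we may assume that $\eta\le\Lambda^{-C}$, since otherwise condition 2 will follow from the clipping. On the edges lying within $\Lambda^4\sqrt\epsilon$ of $x$, replace $R$ by $R_t=R+t(R^\flat-R)$. Leave the other edges unchanged. Put $\Sigma_t=\mathbb E(R_t^2\mid\text{points})$, and interpolate $f$ and $g$ linearly to their flat versions. Define
$$F(t)=\langle f_t,(1-p(1+y^2\Sigma_t-yR_t))g_t\rangle .$$
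This is a polynomial of degree $O(\Lambda^2)$. The value $F(0)$ is our entry, and by locality $F(1)$ is its flat version.

The blocks of $R^\flat-R$ are bounded by $\Lambda^C\beta\eta^2$, each row has $\prec k$ of them, and $\beta^2k\le1$. So Lemma B.5(b) applies to $yR_t$ for all $|t|\le t^*:=\Lambda^{-C}\eta^{-2}$, and gives $F(t)\prec\beta\epsilon^{-d/2}$. This holds simultaneously at the Chebyshev nodes of $[-t^*,t^*]$, and hence on the whole interval. Markov's polynomial inequality, $\sup|F'|\le(\deg F)^2\sup|F|/t^*$, now gives
$$F(1)-F(0)\prec\beta\epsilon^{-d/2}\eta^2 .$$

*Third term.* This is $J^*(p(\mathcal B_y)-p(\mathcal B_y-V_y))J$. Up to a negligible error, the middle factor is $-\mathcal B_y^{-1}V_y(\mathcal B_y-V_y)^{-1}$, whose norm is $\prec\beta$. Passing to the flat versions near $x$ changes $\mathcal B_y$ by $\prec\eta^2$ in norm, by Lemma B.5(a). It changes $V_y$ by $\prec\beta\eta^2$. So this term also has the required order.

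A net makes the bounds on the values uniform in $x,x'$. Clip $X_\bullet$ at size $\Lambda^C\beta$. The bounds on differences, which hold w.o.p., then hold in mean square. Continuity in $\zeta$ is clear. ∎

### B.4. Proof of Theorem B.3

Put $L=\lceil\Lambda^4\rceil$, $\ell_j=L^j\sqrt\epsilon$ and $t_j=\ell_j^2$. Let $j_*$ be the last index with $t_{j_*}\le\Lambda^{-20}$. Then $j_*\le\Lambda$ and $t_{j_*}\ge\Lambda^{-29}$. Factors $L^C$ will be absorbed into $\Lambda^C$.

Let $a$ be a constant much larger than the exponents $C$ below, none of which depends on $a$. With $\gamma=\max(2-d/2,0)$, define
$$\beta_j=\Lambda^{3a}\beta\,(\ell_j/\ell_0)^\gamma,\qquad e_j=\Lambda^a\delta+\beta_j .$$
For $d\le3$ we have $\beta\ell_0^{-\gamma}=C(\theta^2n\epsilon^2)^{-1/2}$, and for $d\ge4$ we have $\beta\ell_0^{-\gamma}\le\delta$. Choose $C_0$ large in terms of $a$. Using $\delta^2\le\beta$, we get for $j\le j_*$
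$$e_j\le\Lambda^{-a},\qquad e_j^2\le4\Lambda^{-a}\beta_j,\qquad\beta_j/t_j\text{ is decreasing in }j.\tag{B.3}$$

**Step 1: eliminating one scale.** Let $t$ be a multiple of $\epsilon$, and put $\Gamma_t=\epsilon\sum_{0\le m<2t/\epsilon}e^{-m\epsilon\Delta_0}$. Then $0\le\Gamma_t\le2t$ and
$$\Delta_\epsilon^{-1}=\Gamma_t+e^{-t\Delta_0}\Delta_\epsilon^{-1}e^{-t\Delta_0}.\tag{B.4}$$
For self-adjoint $W$ with $t\|W\|\le1/4$, put
$$\mathcal K=(1+\Gamma_tW)^{-1},\qquad W'=e^{-t\Delta_0}W\mathcal Ke^{-t\Delta_0}.$$
If $\Delta_\epsilon+W'$ is invertible, then so is $\Delta_\epsilon+W$, and
$$(\Delta_\epsilon+W)^{-1}=\mathcal K\Gamma_t+\mathcal Ke^{-t\Delta_0}(\Delta_\epsilon+W')^{-1}e^{-t\Delta_0}\mathcal K^*.\tag{B.5}$$
To check this, let $\Gamma'$ be the last term of (B.4), and use the identities
$$1+\Delta_\epsilon^{-1}W=(1+\Gamma'W\mathcal K)\mathcal K^{-1},\qquad\Delta_\epsilon^{-1}=(1+\Gamma'W\mathcal K)\Gamma_t+\Gamma'\mathcal K^*.$$
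Since $\mathcal K\Gamma_t\ge0$, positivity passes from $\Delta_\epsilon+W'$ to $\Delta_\epsilon+W$.

**Step 2: a local version of the iteration.** We define self-adjoint kernels $W_j$ at scale $\ell_j$ recursively. Put $\hat\Gamma_t=\epsilon\big(1+\sum_{1\le m<2t/\epsilon}H_{m\epsilon}\big)$. By Lemma A.2, $\|\hat\Gamma_t-\Gamma_t\|\le Ct^2$. Let $\hat W_j$ be $W_j$ clipped at size $e_j/t_j$, and put
$$N_j=\sum_{1\le m\le\Lambda}(-\hat W_j\hat\Gamma_{t_{j+1}})^m\hat W_j .$$
Define the sources
$$X_0=\epsilon^{-1}(\zeta H^2+X_\bullet)+N_0,\qquad X_j=N_j\quad(j\ge1).$$
The source $X_j$ has range $O(\Lambda^2\ell_{j+1})$. By the symmetries of the flat model, $\mathbb EX_j^\flat(x,x')=f_j(x-x')I$ for a radial function $f_j$. Let $m_j=\int f_j$.

For $i<j$ put $\Pi_{ij}=H_{t_j}\cdots H_{t_{i+1}}$. Its flat version is convolution with $\pi_{ij}=h_{t_j}*\cdots*h_{t_{i+1}}$. The factors have row integrals at most $1+Ct$, and there are at most $\Lambda$ of them. So $\Pi_{ij}$ is bounded of size $\Lambda^C$ at scale $\ell_j$.

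Let $\Phi_j^\flat$ be obtained from the scalar function $\Phi_0^\flat$ by convolving with $\pi_{0j}$ in both $x$ and $x'$. For $j\ge1$ define
$$\Phi_j(x,x',z)=\Phi^\flat_j(\exp_z^{-1}x,\exp_z^{-1}x',0)\,P_{x,x'},\qquad Y_j=\int\Phi_j\,d\xi(z),$$
$$F_j=\sum_{i<j}\pi_{ij}*f_i*\pi_{ij},\qquad W_j=F_j^\sharp+Y_j+\sum_{i<j}\Pi_{ij}(X_i-\mathbb EX_i)\Pi_{ij}^*.\tag{B.6}$$
The range of $W_j$ is $O(\Lambda^2\ell_j)$, so it is a kernel at scale $\ell_j$.

**Step 3: choosing $\zeta$.** Because of the clipping, the following bound holds surely, for every $\zeta$:
$$\sup|N_j^\flat|\le\Lambda^C(e_j^2/t_j)\,\ell_{j+1}^{-d}.$$
By (B.3),
$$\sum_{j<j_*}m_j=\frac{\zeta+O(\Lambda^{C-a}\beta_0)}{\epsilon}.$$
The left side is continuous in $\zeta$, by dominated convergence at each stage of the recursion. By the intermediate value theorem we may fix $\zeta$ with
$$\sum_{j<j_*}m_j=0,\qquad|\zeta|\le\Lambda^{C-a}\beta_0 .$$
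For this $\zeta$ and all $j$,
$$\int|f_j|\le\Lambda^{C-a}\frac{\beta_j}{t_j},\qquad\Big|\sum_{i<j}m_i\Big|=\Big|\sum_{i\ge j}m_i\Big|\le\Lambda^{C-a}\frac{\beta_j}{t_j}.\tag{B.7}$$

**Step 4: $W_j$ has size $e_j/t_j$.** For $j=0$ this follows from Theorem B.2, Lemma B.4 and the bound on $\zeta$. Assume it for all $i<j$. Then $\hat W_i\hat\Gamma_{t_{i+1}}$ is bounded of size $\Lambda^Ce_i$ at scale $\ell_{i+1}$. By Lemma B.6(a) and (B.3), each $X_i$ is bounded of size $\Lambda^{C-a}\beta_i/t_i$ at that scale. We estimate the three parts of $W_j$ in (B.6).

*The centered part.* By Lemma B.6(d), the $i$-th term has size
$$\Lambda^{C-a}\frac{\beta_i}{t_i}\Big(\frac{\ell_i}{\ell_j}\Big)^{d/2}=\Lambda^{C-a}\frac{\beta_i}{t_j}\Big(\frac{\ell_j}{\ell_i}\Big)^{2-d/2}\le\Lambda^{C-a}\frac{\beta_j}{t_j}.$$
This is where the dimension four enters.

*The deterministic part.* With $\pi_{00}$ the unit point mass, write
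$$F_j=\Big(\sum_{i<j}m_i\Big)\pi_{0j}*\pi_{0j}+\sum_{i<j}\pi_{ij}*\pi_{ij}*\big(f_i-m_i\,\pi_{0i}*\pi_{0i}\big).$$
The last factor is even and has total mass zero. By (B.7), its absolute second moment is at most $\Lambda^{C-a}\beta_i$. The derivatives of $\pi_{ij}$ of order $m\le3$ are $O(\ell_j^{-d-m})$. Taylor's formula and (B.7) therefore give
$$|F_j|+\ell_j|\nabla F_j|\le\Lambda^{C-a}(\beta_j/t_j)\,\ell_j^{-d}.$$
By Lemma B.6(c), $F_j^\sharp$ has size $\Lambda^{C-a}\beta_j/t_j$.

*The linear part.* Put $\pi=\pi_{0j}*h_{\epsilon/2}$ and $\varphi_j(z)=\pi(x-z)\pi(x'-z)$. Then
$$\Phi_j^\flat=-\frac y\epsilon(\varphi_j-h_\epsilon*\varphi_j)(z).$$
The density $h_\epsilon$ is even and has second moment $O(\epsilon)$. Hence $|\Phi_j^\flat|+\ell_j|\nabla\Phi_j^\flat|\le Ct_j^{-1}\ell_j^{-2d}$. By Lemma A.1,
$$|\Phi_j-\Phi_j^\flat|\le\Lambda^C\eta^2t_j^{-1}\ell_j^{-2d}.\tag{B.8}$$
By Lemma B.4, $Y_j$ has size $\Lambda^C\delta/t_j$.

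There are at most $\Lambda+2$ terms in all. So $W_j$ has size $\Lambda^{C-a}e_j/t_j\le e_j/t_j$, which closes the induction. In particular, w.o.p. no clipping takes place on $\mathcal M$.

**Step 5: comparison with the exact iteration.** Put $t=t_{j+1}$, and let $W_j'$ be the operator obtained from $W_j$ in Step 1. We claim that w.o.p.
$$\|W_{j+1}-W_j'\|\le\Lambda^Ce_j.\tag{B.9}$$

Up to a negligible error, $W_j+N_j=W_j(1+\hat\Gamma_tW_j)^{-1}$. Replacing $\hat\Gamma_t$ by $\Gamma_t$ costs $Ct^2\|W_j\|^2$, and replacing $H_t$ by $e^{-t\Delta_0}$ costs $Ct\|W_j\|$. So $H_t(W_j+N_j)H_t$ is within $\Lambda^Ce_j$ of $W'_j$.

The centered parts in (B.6) cancel exactly. With $F_0=0$, this leaves
$$W_{j+1}-H_t(W_j+N_j)H_t=\big[F_{j+1}^\sharp-H_t(F_j^\sharp+\mathbb EX_j)H_t\big]+\int(\Phi_{j+1}-H_t\Phi_jH_t)\,d\xi .$$
The bracket is deterministic, has size $\Lambda^Ce_j/t_j$, and has flat version zero. By Lemma B.6(b), its norm is at most $\Lambda^Ce_j$.

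The integrand also has flat version zero. Use (B.8) with $o=x$; for $j=0$ that bound holds directly by Lemma A.1. It shows that the integrand is at most $\Lambda^C\ell_j^{-2d}$. By Lemma B.4, the integral has norm $\prec\delta$. This proves (B.9).

**Step 6: conclusion.** At the last scale, $\|W_{j_*}\|\le\Lambda^{C-a}$. So $\Delta_\epsilon+W_{j_*}$ is positive, and its inverse is within $\Lambda^{C-a}$ of $\Delta_\epsilon^{-1}$.

Now descend in $j$. By (B.4), (B.5) and (B.9), positivity is preserved, and each step increases $\|(\Delta_\epsilon+W_j)^{-1}-\Delta_\epsilon^{-1}\|$ by at most $\Lambda^Ce_j+Ct_{j+1}$. These increments sum to $o(1)$. Finally, $\|\Delta_\epsilon^{-1}-\Delta_0^{-1}\|\le\epsilon$. ∎

### B.5. Proof of Theorem 3.2

Here $q\to0$ and $\theta^2\Sigma=1+o(1)$. Fix $y\in(0,\frac15)$. Lemma B.5 applies to $y\theta R$, with $b=C\delta$ and $s=y^2$. Put $G=(1+y^2\theta^2\Sigma-y\theta R)^{-1}$. The proof of Theorem B.1(a) gives $AG\bar X=A\bar X+o(1)=\bar X+o(1)$. With $z=y+1/y$, it follows that
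$$y(z-\theta M_0)G\bar X=(1-y\theta)\bar X+o(1).$$
Since $\|\theta M_0\|\le3+o(1)$ and $z>5$, we may invert. Lemma B.5(b) then gives
$$\langle\bar X,(z-\theta M_0)^{-1}\bar X\rangle\to\frac{y}{1-\theta_\infty y}\|X\|^2 .$$

So the spectral measure of $\theta M_0$ at $\bar X$ converges weakly to the measure with this Stieltjes transform. For complex $z$, the number $y$ is the root of $y+1/y=z$ with $|y|<1$. The transform is bounded if $\theta_\infty<1$. If $\theta_\infty=1$, its only singularity is of order $|z-2|^{-1/2}$. In both cases the limit measure has no atoms. Hence the largest atom of the spectral measure tends to zero, and this atom dominates every $|\langle v_l,\bar X\rangle|^2$. ∎

### B.6. Proof of Theorem 3.3

Condition on a configuration of points for which the preceding estimates hold. For a ball $\Omega$, let $\lambda(\Omega)$ be the largest eigenvalue of the principal submatrix of $M_0$ indexed by the points in $\Omega$. Fix $t_0\in(2\sqrt s,1+s)$.

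*Every fixed ball has a large eigenvalue.* Let $X\ne0$ be smooth with compact support inside $\Omega$. The vector $v=p(\mathcal B_1)\bar X$ is supported in $\Omega$, and its norm is bounded below. By Theorem B.1(a),
$$(1+s-M_0)v=\bar X-Av+o(1)=o(1).$$
Hence $\lambda(\Omega)\ge t_0$ with probability tending to $1$.

*This eigenvalue fluctuates.* Put $a=\Lambda^{-d}(nk)^{-1/2}$, and let $\psi_a$ be the time-$a$ gradient flow of the trace on $O(r)$. It fixes $I$ and commutes with conjugation. The law of $\psi_a(Z)$ therefore has density $1+O(a)$ with respect to $\nu$. There are $O(nk\Lambda^d)$ edges, so the joint density of the variables $\psi_a(Z_{ij})$ has second moment at most $2$.

The trace is not constant on $SO(r)$, and $1-q\ge c$. Hence $\mathbb E(\psi_a(Z)-Z)=a'I$ with $a'\ge ca$. Applying $\psi_a$ on all edges adds to $M_0$ the matrix $(a'/q)A$ and a centered matrix. By Lemma B.5(a), the centered matrix has norm $\prec a\delta/q$.

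If $\lambda(\Omega)\ge t_0$, the corresponding unit eigenvector satisfies $\langle v,Av\rangle\ge t_0-\|R\|\ge c$. So w.o.p. the flow raises $\lambda(\Omega)$ by at least
$$g=\frac{ca}q=\frac{c\,\Lambda^{-d}}{\theta\sqrt n}.$$
By Cauchy–Schwarz, uniformly in $t\ge t_0$,
$$\mathbb P(\lambda(\Omega)\ge t+g)\ge\tfrac12\big(\mathbb P(\lambda(\Omega)\ge t)-o(1)\big)_+^2.\tag{B.10}$$
The hypothesis of the theorem gives $\Lambda^2\epsilon/g\to0$.

*Localization.* Fix $l$ and $\gamma\in(0,1)$. For a small fixed $\ell$, choose smooth functions $\phi_1,\dots,\phi_m$ with $\sum\phi_\alpha^2=1$, supported in balls $\Omega_\alpha$ of radius $\ell$, where $m\asymp\ell^{-d}$. The balls can be split into a number of families, bounded independently of $\ell$, such that the balls in each family have disjoint closures. Define
$$t_*=\sup\Big\{t:\ \frac1m\sum_\alpha\mathbb P(\lambda(\Omega_\alpha)\ge t)\ge\gamma\Big\}.$$
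For large $n$ we have $t_*\ge t_0$. The average of $\mathbb P(\lambda(\Omega_\alpha)\ge t_*)$ is at least $\gamma$, and the average of $\mathbb P(\lambda(\Omega_\alpha)>t_*)$ is at most $\gamma$.

By (B.10) and Jensen's inequality, some family contains in expectation at least $c\gamma^2m$ balls with $\lambda(\Omega_\alpha)\ge t_*+g$. Within a family these events are independent, and for large $n$ no edge joins two of the balls. If $\ell$ is small enough, Chebyshev's inequality gives at least $l$ such balls with probability at least $1-\gamma$. On that event $\lambda_l\ge t_*+g$.

By Markov's inequality, with probability at least $1-\sqrt\gamma$ there are at most $\sqrt\gamma\,m$ balls with $\lambda(\Omega_\alpha)>t_*$. Together they contain at most $C\sqrt\gamma\,n$ sample points. For every other ball, two applications of (B.2) give
$$g\|\phi_\alpha v_l\|^2\le\langle\phi_\alpha v_l,(\lambda_l-M_0)\phi_\alpha v_l\rangle\le\tfrac12\big\|[\phi_\alpha,[\phi_\alpha,M_0]]\big\|\le C_\ell\Lambda^2\epsilon .$$
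Thus, with probability at least $1-2\sqrt\gamma-o(1)$, all but $o(1)$ of the squared norm of $v_l$ lies on at most $C\sqrt\gamma\,n$ indices. Letting $\gamma$ tend to zero slowly proves the theorem. ∎
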